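\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{intthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{disc}[lem]{Remark}
\newtheorem{notn}[lem]{Notation}
\newtheorem{fact}[lem]{Fact}
\newtheorem*{convention}{Convention}
\newtheorem*{question}{Question}

\newcommand{\HH}{\operatorname{H}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\m}{\mathfrak m}
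\newcommand{\p}{\mathfrak p}
\newcommand{\bbz}{\mathbb Z}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{lem}

\begin{document}

\title{Self-orthogonal modules need not be semidualizing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct indecomposable modules over commutative local rings that have no self-extensions in positive degrees and are not semidualizing, or even faithful. We also prove that each condition in the definition of total reflexivity is independent of all the others over commutative rings.
\end{abstract}

\maketitle

\section*{Introduction}

\begin{convention}
Unless we say otherwise, rings are commutative and noetherian, and modules are finitely generated.
\end{convention}

Self-extensions govern lifting. By the theorem of Auslander, Ding, and Solberg~\cite{ADS} and its DG version due to Nasseh and Sather-Wagstaff~\cite{NS}, the vanishing of $\Ext^2(M,M)$ gives the existence of lifts, and the vanishing of $\Ext^1(M,M)$ gives their uniqueness. The main applications are to \emph{self-orthogonal} modules, that is, modules $M$ with $\Ext^i_R(M,M)=0$ for all $i\geq1$. Such a module is \emph{semidualizing} if, in addition, the homothety map $R\to\Hom_R(M,M)$ is bijective. To our knowledge, every self-orthogonal module found so far over a local ring is a direct sum of copies of one semidualizing module.

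\begin{question}
Does every self-orthogonal module over a local ring have this form?
\end{question}

A positive answer, applied to $M\oplus R$, would prove the commutative version of the conjecture of Auslander and Reiten~\cite{AR}: if $\Ext^i_R(M,M\oplus R)=0$ for all $i\geq1$, then $M$ is free. The Question also has a counterpart in representation theory. Enomoto~\cite{E} proves that a self-orthogonal module over a representation-finite Artin algebra is Wakamatsu tilting when its number of non-isomorphic indecomposable summands equals the number of simple modules, and he discusses conjectures extending this to all Artin algebras. For a local algebra, this statement would force every non-zero self-orthogonal module to be faithful.

A similar problem is attached to the totally reflexive modules of Auslander and Bridger~\cite{AB}. These are defined by three conditions: the module $W$ is reflexive, one has $\Ext^{\geq1}_S(W,S)=0$, and one has $\Ext^{\geq1}_S(W^*,S)=0$. Avramov and Martsinkovsky~\cite{AM} ask whether the conditions are independent. Jorgensen and \c{S}ega~\cite{JS2} show that neither vanishing condition can be omitted.

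\begin{theorem*}
There are an artinian local ring $S$ and a reflexive $S$-module $W$ such that $\Ext^i_S(W,S)=0$ and $\Ext^i_S(W^*,S)\neq0$ for all $i\geq1$.
\end{theorem*}

Ringel and Zhang~\cite{RZ} show that reflexivity cannot be omitted over a non-commutative algebra. We know of no earlier commutative example.

Both problems ask whether Ext-vanishing forces a natural map to be bijective. We answer both in the negative, and we prescribe the kernel and cokernel of the map.

\begin{intthm}
Let $(A,\m,k)$ be a local ring such that $k$ is not algebraic over a finite field.
\begin{enumerate}[\rm(a)]
\item\label{ma}
For each square matrix $\varphi$ with entries in $\m$, there are a local $A$-algebra $R$ and an indecomposable $R$-module $M$, both free of finite rank over $A$, such that $\Ext^i_R(M,M)=0$ for all $i\geq1$ and the homothety map fits into an exact sequence of $A$-modules
$$0\to\Ker(\varphi)\to R\to\Hom_R(M,M)\to\Coker(\varphi)\to0.$$
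\item\label{mb}
There is a local $k$-algebra $R$ of length $24$, with $\m_R^3=0$, that has a non-zero self-orthogonal module which is not faithful.
\item\label{mc}
There is a local $k$-algebra $S$ of length $12$, with $\m_S^3=0$, that has a non-reflexive module $W$ such that $\Ext^i_S(W,S)=0=\Ext^i_S(W^*,S)$ for all $i\geq1$.
\item\label{md}
Assume that $A$ is a discrete valuation ring. Select any finite set of conditions from the following list:
\begin{gather*}
W\to W^{**}\text{ is injective};\qquad W\to W^{**}\text{ is surjective};\\
\Ext^i_S(W,S)=0\ \ (i=1,2,\dots);\qquad \Ext^i_S(W^*,S)=0\ \ (i=1,2,\dots).
\end{gather*}
Then there are a local $A$-algebra $S$, free of finite rank over $A$, and an $S$-module $W$ for which exactly the selected conditions fail.
\end{enumerate}
\end{intthm}

These statements are proved in Theorems~\ref{thmself} and~\ref{thmindep} and Corollary~\ref{corart}. They do not decide the commutative Auslander--Reiten conjecture, which remains open; see Remark~\ref{discAR}. That conjecture has recently been disproved for non-commutative algebras~\cite{O}, and B\"ohmler and Marczinzik~\cite{BM} give related commutative examples with vanishing in low degrees.

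Our starting point is a ring of Gasharov and Peeva~\cite{GP}, together with a non-periodic complex $T$ studied by Jorgensen and \c{S}ega~\cite{JS1}. The idea of creating isolated homology by tensoring $T$ with a small module $N$ is from~\cite{JS1}. The new step is to let the variables act on $N$ through matrices that do not commute. This allows us to prescribe the homology of $T\otimes N$ and of $\Hom(T,N)$ separately. Two trivial extensions then produce $S$ and $R$.

Section~\ref{sec1} fixes terminology and reduces the Main Theorem to a statement about complexes of free modules. Section~\ref{sec2} constructs these complexes. Section~\ref{sec3} contains the proof of the Main Theorem and some further consequences.

\section{Duals and Self-Extensions}\label{sec1}

\begin{defn}
Let $S$ be a ring, and set $(-)^*=\Hom_S(-,S)$. The \emph{biduality map} of an $S$-module $W$ is denoted $\delta_W\colon W\to W^{**}$. A complex $U$ has differentials $\partial_n\colon U_n\to U_{n-1}$. We index its dual cohomologically, with $U_n^*$ in degree $n$. If $S$ is an $A$-algebra, then $U$ is \emph{$A$-contractible} when it is contractible as a complex of $A$-modules.
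\end{defn}

\begin{defn}
The \emph{trivial extension} $S\ltimes W$ is the $S$-module $S\oplus W$ with product $(s,w)(s',w')=(ss',sw'+s'w)$. It is local when $S$ is local.
\end{defn}

\begin{fact}\label{factD}
Let $S$ be an $A$-algebra that is free of finite rank over $A$, and set $D=\Hom_A(S,A)$. An $S$-free resolution is also $A$-free, so adjunction gives $\Ext^i_S(X,D)\cong\Ext^i_A(X,A)$ for every $S$-module $X$. Taking $X=D$ shows that $D$ is semidualizing over $S$. In particular, the natural map
$$\gamma_X\colon X\to\Hom_S(D,X\otimes_SD),\qquad \gamma_X(x)(d)=x\otimes d,$$
is bijective when $X$ is free.
\end{fact}

The next lemma is standard. We include the proof because we use the identifications made in it.

\begin{lem}\label{lemW}
Let $U$ be a complex of free $S$-modules of finite rank such that $\HH_i(U)=0$ for $i\geq1$ and $\HH^i(U^*)=0$ for $i\leq0$. Set $W=\Coker(\partial_1)$. Then
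$$\Ker(\delta_W)\cong\HH_0(U),\qquad\Coker(\delta_W)\cong\HH_{-1}(U),$$
and for all $i\geq1$ we have
$$\Ext^i_S(W,S)\cong\HH^i(U^*),\qquad\Ext^i_S(W^*,S)\cong\HH_{-1-i}(U).$$
\end{lem}

\begin{proof}
The complex $U_{\geq0}$ is a free resolution of $W$. This computes $\Ext^i_S(W,S)$ and identifies $W^*$ with $\Ker(\partial_1^*)$. The hypothesis on $U^*$ now says that
$$\cdots\to U_{-2}^*\to U_{-1}^*\xrightarrow{\partial_0^*}W^*\to0$$
is a free resolution. Dualizing it yields $\Ext^i_S(W^*,S)\cong\HH_{-1-i}(U)$ for $i\geq1$, and $W^{**}\cong\Ker(\partial_{-1})$.

If $w\in W$ is the class of $e\in U_0$, then $\delta_W(w)(f\partial_0)=f(\partial_0(e))$ for all $f\in U_{-1}^*$. So $\delta_W$ is identified with the map $W\to\Ker(\partial_{-1})$ induced by $\partial_0$. This map has kernel $\HH_0(U)$ and cokernel $\HH_{-1}(U)$.
\end{proof}

We now turn a biduality map into a homothety map.

\begin{prop}\label{propM}
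Let $S$ and $D$ be as in Fact~\ref{factD}. Let $U$ be a complex of free $S$-modules of finite rank such that $\HH_i(U)=0$ for $i\geq1$ and $U^*$ is $A$-contractible. Set
$$W=\Coker(\partial_1),\qquad R=S\ltimes W,\qquad M=R\otimes_SD,$$
and let $\chi\colon R\to\Hom_R(M,M)$ be the homothety map.
\begin{enumerate}[\rm(a)]
\item We have $\Ker(\chi)\cong\HH_0(U)$ and $\Coker(\chi)\cong\HH_{-1}(U)$.
\item We have $\Ext^i_R(M,M)\cong\HH_{-1-i}(U)$ for all $i\geq1$.
\item The module $M$ is projective over $A$. If $S$ is local, then $M$ is indecomposable over $R$.
\end{enumerate}
\end{prop}

\begin{proof}
There are isomorphisms of complexes
$$U\otimes_SD\cong\Hom_S(U^*,D)\cong\Hom_A(U^*,A),$$
so $U\otimes_SD$ is $A$-contractible. Since $U_{\geq0}$ resolves $W$, it follows that $\Tor^S_i(W,D)=0$ for $i\geq1$. It also follows that the sequence
\begin{equation}\label{eqcores}
0\to W\otimes_SD\to U_{-1}\otimes_SD\to U_{-2}\otimes_SD\to\cdots
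\end{equation}
is exact and splits over $A$. In particular, $M=D\oplus(W\otimes_SD)$ is $A$-projective.

By Fact~\ref{factD}, the modules $U_n\otimes_SD$ are acyclic for $\Hom_S(D,-)$. So we may compute $\Ext_S(D,W\otimes_SD)$ from~\eqref{eqcores}. The maps $\gamma_{U_n}$ identify the resulting complex with $U_{-1}\to U_{-2}\to\cdots$. Hence
\begin{equation}\label{eqext}
\Hom_S(D,W\otimes_SD)\cong\Ker(\partial_{-1}),\qquad
\Ext^i_S(D,W\otimes_SD)\cong\HH_{-1-i}(U)
\end{equation}
for $i\geq1$. By naturality of $\gamma$, the first isomorphism carries $\gamma_W$ to the map $W\to\Ker(\partial_{-1})$ induced by $\partial_0$.

Let $P$ be an $S$-free resolution of $D$. As $\Tor^S_i(R,D)=0$ for $i\geq1$, the complex $R\otimes_SP$ is an $R$-free resolution of $M$. Thus for all $i\geq0$ we have
$$\Ext^i_R(M,M)\cong\Ext^i_S(D,M)=\Ext^i_S(D,D)\oplus\Ext^i_S(D,W\otimes_SD).$$
For $i=0$, this isomorphism carries $\chi$ to $\gamma_R=\gamma_S\oplus\gamma_W$. Since $D$ is semidualizing, parts (a) and (b) follow from~\eqref{eqext}.

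The summand $\Hom_S(D,W\otimes_SD)$ of $\Hom_R(M,M)$ consists of the endomorphisms with image in $WM$. These vanish on $WM$, because $W^2=0$ in $R$. So they form an ideal of square zero, and the quotient ring is $\Hom_S(D,D)\cong S$. If $S$ is local, then $\Hom_R(M,M)$ is therefore local, and $M$ is indecomposable.
\end{proof}

\section{Complexes with Prescribed Homology and Cohomology}\label{sec2}

To use Proposition~\ref{propM}, we need a complex of free modules that has homology in chosen degrees while its dual has none. We begin with a complex for which neither side has homology.

\begin{notn}\label{notnG}
Let $A$ be a ring, and let $\alpha\in A$ be a unit. Following~\cite{GP,JS1}, set
$$G=\frac{A[x_1,x_2,x_3,x_4]}{(x_1^2,\ x_2^2,\ x_3^2,\ x_4^2,\ x_3x_4,\ \alpha x_1x_3+x_2x_3,\ x_1x_4+x_2x_4)}.$$
This ring is graded, with each $x_i$ in degree $1$. The $A$-module $G_2$ is free with basis $x_1x_2$, $x_1x_3$, $x_1x_4$. Thus $G_2=x_1G_1$, and so $G_3=x_1G_2=x_1^2G_1=0$. Hence $G$ is free over $A$ of rank $1+4+3=8$.

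For each $n\in\bbz$, set $T_n=G^2$ and
$$\partial_n=\begin{bmatrix}x_1&\alpha^nx_3\\x_4&x_2\end{bmatrix}\colon T_n\to T_{n-1}.$$
This defines a complex $T$, since
$$\partial_n\partial_{n+1}=\begin{bmatrix}x_1^2+\alpha^nx_3x_4&\alpha^n(\alpha x_1x_3+x_2x_3)\\x_1x_4+x_2x_4&\alpha^{n+1}x_3x_4+x_2^2\end{bmatrix}=0.$$
\end{notn}

\begin{lem}\label{lemT}
In Notation~\ref{notnG}, the complexes $T$ and $\Hom_G(T,G)$ are direct sums, over $A$, of split exact sequences
\begin{equation}\label{eqstrand}
0\to G_0^{\oplus2}\to G_1^{\oplus2}\to G_2^{\oplus2}\to0.
\end{equation}
\end{lem}

\begin{proof}
In both complexes, each differential has the form $\left[\begin{smallmatrix}x_1&a\\b&x_2\end{smallmatrix}\right]$ with $a,b\in Ax_3+Ax_4$. The entries are linear, so each complex is a direct sum of complexes of the shape~\eqref{eqstrand}.

The first map in~\eqref{eqstrand} is a split injection. A left inverse is given by taking the coefficient of $x_1$ in the first coordinate and the coefficient of $x_2$ in the second.

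To see that the second map is surjective, note that $x_3$ and $x_4$ annihilate $a$ and $b$. Multiplying the two columns by $x_3$ and $x_4$ therefore gives
$$\begin{bmatrix}x_1x_3\\0\end{bmatrix},\quad\begin{bmatrix}x_1x_4\\0\end{bmatrix},\quad\begin{bmatrix}0\\-\alpha x_1x_3\end{bmatrix},\quad\begin{bmatrix}0\\-x_1x_4\end{bmatrix}.$$
These vectors span $J^{\oplus2}$, where $J=Ax_1x_3+Ax_1x_4$. Modulo $J^{\oplus2}$, the first column times $x_2$ is $\left[\begin{smallmatrix}x_1x_2\\0\end{smallmatrix}\right]$, and the second column times $x_1$ is $\left[\begin{smallmatrix}0\\x_1x_2\end{smallmatrix}\right]$. This proves surjectivity.

The cokernel of the first map is projective of rank $6$, and it surjects onto the free module $G_2^{\oplus2}$ of rank $6$. Such a surjection is bijective, so~\eqref{eqstrand} is split exact.
\end{proof}

Next we introduce the modules that distinguish $T$ from its dual.

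\begin{notn}\label{notnN}
Keep Notation~\ref{notnG}. Let $F$ be a free $A$-module of finite rank, and let $u$ be an automorphism of $F$. Consider the following endomorphisms of $F\oplus F$:
$$X_1=\begin{bmatrix}1&0\\0&1\end{bmatrix},\quad
X_2=\begin{bmatrix}0&u\\1&0\end{bmatrix},\quad
X_3=\begin{bmatrix}0&0\\0&1\end{bmatrix},\quad
X_4=\begin{bmatrix}0&1\\0&0\end{bmatrix}.$$
They satisfy
\begin{equation}\label{eqnc}
X_4X_3=X_4,\qquad X_3X_4=0.
\end{equation}
Set $N(u)=N_0\oplus N_1$, where $N_0=N_1=F\oplus F$. Let $x_i$ annihilate $N_1$ and act on $N_0$ as the map $X_i\colon N_0\to N_1$. Every product of two variables acts as zero. So this defines a module over the commutative ring $G$, even though the matrices $X_i$ do not commute.

Let $N'(u)$ be the $G$-module defined in the same way, except that $x_3$ acts through $X_4$ and $x_4$ acts through $X_3$.
\end{notn}

\begin{lem}\label{lemN}
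In Notation~\ref{notnN}, the complexes $\Hom_G(T,N(u))$ and $T\otimes_GN'(u)$ are $A$-contractible. For each $i\in\bbz$, there are isomorphisms of $A$-modules
\begin{align*}
\HH_i(T\otimes_GN(u))&\cong\Ker(u-\alpha^i)\oplus\Coker(u-\alpha^{i+1}),\\
\HH^i(\Hom_G(T,N'(u)))&\cong\Ker(u-\alpha^{i+1})\oplus\Coker(u-\alpha^i).
\end{align*}
\end{lem}

\begin{proof}
In each of the four complexes, the differential annihilates $N_1^{\oplus2}$ and maps $N_0^{\oplus2}$ into $N_1^{\oplus2}$. So each complex is a direct sum, over $A$, of two-term complexes $N_0^{\oplus2}\to N_1^{\oplus2}$, one for each map $\partial_n$.

In $T\otimes_GN(u)$, the summand for $\partial_n$ goes from degree $n$ to degree $n-1$, and its matrix is
$$\begin{bmatrix}1&\alpha^nX_3\\X_4&X_2\end{bmatrix}.$$
Block row and column operations reduce this to the direct sum of an identity map and
$$X_2-\alpha^nX_4X_3=\begin{bmatrix}0&u-\alpha^n\\1&0\end{bmatrix};$$
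see~\eqref{eqnc}. Hence this summand contributes $\Ker(u-\alpha^n)$ to $\HH_n$ and $\Coker(u-\alpha^n)$ to $\HH_{n-1}$.

In $\Hom_G(T,N(u))$, the summand for $\partial_n$ goes from cohomological degree $n-1$ to degree $n$. It is induced by the transpose of $\partial_n$, so its matrix is
$$\begin{bmatrix}1&X_4\\\alpha^nX_3&X_2\end{bmatrix}.$$
The same operations now leave $X_2-\alpha^nX_3X_4=X_2$, which is invertible. So every summand is contractible.

Replacing $N(u)$ by $N'(u)$ interchanges $X_3$ and $X_4$. The tensor product then reduces to $X_2$, and the Hom complex reduces to $X_2-\alpha^nX_4X_3$. This gives the remaining assertions.
\end{proof}

\begin{notn}\label{notnS}
Keep Notation~\ref{notnG}. Let $u$ and $v$ be automorphisms of free $A$-modules of finite rank; rank zero is allowed. Set
$$S=G\ltimes(N(u)\oplus N'(v)),\qquad U=T\otimes_GS.$$
Then $S$ is free of finite rank over $A$. It has a nilpotent ideal with quotient $A$, so it is local when $A$ is local. The complex $U$ consists of free $S$-modules of rank $2$.
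\end{notn}

\begin{prop}\label{propU}
In Notation~\ref{notnS}, for each $i\in\bbz$ there are isomorphisms of $A$-modules
\begin{align*}
\HH_i(U)&\cong\Ker(u-\alpha^i)\oplus\Coker(u-\alpha^{i+1}),\\
\HH^i(U^*)&\cong\Ker(v-\alpha^{i+1})\oplus\Coker(v-\alpha^i).
\end{align*}
If $N'(v)=0$, then $U^*$ is $A$-contractible. If $u-\alpha$ is bijective, then $\Coker(\partial^U_1)$ is projective over $A$, of the same rank as $S$.
\end{prop}

\begin{proof}
We have $U^*\cong\Hom_G(T,S)$, and $S=G\oplus N(u)\oplus N'(v)$ as a $G$-module. So all but the last assertion follow from Lemmas~\ref{lemT} and~\ref{lemN}.

By Lemma~\ref{lemT}, the cokernel of $\partial_1^T$ is $A$-projective of rank $2+6=8$. Assume that $u-\alpha$ is bijective, and let $N$ be either $N(u)$ or $N'(v)$. The proof of Lemma~\ref{lemN} shows that $\partial_1\otimes N$ has image $N_1^{\oplus2}$. Its cokernel is then $N_0^{\oplus2}$, which is free of the same rank as $N$.
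\end{proof}

\section{Self-Orthogonal Modules and Total Reflexivity}\label{sec3}

\begin{notn}\label{notnA}
Let $(A,\m,k)$ be a local ring such that $k$ is not algebraic over a finite field. Choose a unit $\alpha\in A$ whose image in $k^\times$ has infinite order. Then $\alpha^m-\alpha^n$ is a unit whenever $m\neq n$. We use this element $\alpha$ in the constructions of Section~\ref{sec2}.
\end{notn}

Our first result contains part~\eqref{ma} of the Main Theorem.

\begin{thm}\label{thmself}
In Notation~\ref{notnA}, let $\varphi$ be an $r\times r$ matrix with entries in $\m$. Set
\begin{gather*}
S=G\ltimes N(1+\varphi),\qquad W=\Coker\begin{bmatrix}x_1&\alpha x_3\\x_4&x_2\end{bmatrix}\ \text{over }S,\\
R=S\ltimes W,\qquad M=R\otimes_S\Hom_A(S,A).
\end{gather*}
\begin{enumerate}[\rm(a)]
\item The rings $S$ and $R$ are local, and they are free over $A$ of ranks $8+4r$ and $16+8r$. The $R$-module $M$ is indecomposable, and it is free over $A$.
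\item For all $i\geq1$ we have
$$\Ext^i_S(W,S)=0,\qquad\Ext^i_S(W^*,S)=0,\qquad\Ext^i_R(M,M)=0.$$
\item The maps $W\to W^{**}$ and $R\to\Hom_R(M,M)$ both have kernel isomorphic to $\Ker(\varphi)$ and cokernel isomorphic to $\Coker(\varphi)$ over $A$.
\end{enumerate}
\end{thm}

\begin{proof}
The matrix $u=1+\varphi$ is invertible. For $n\neq0$, the matrix $u-\alpha^n$ is congruent modulo $\m$ to the unit scalar $1-\alpha^n$, so it is invertible too. For $n=0$ it equals $\varphi$.

Apply Proposition~\ref{propU} with this $u$ and with $N'(v)=0$. It shows that $U^*$ is $A$-contractible, that $W$ is $A$-free of rank $8+4r$, and that
$$\HH_i(U)\cong\begin{cases}\Ker(\varphi)&\text{if }i=0,\\\Coker(\varphi)&\text{if }i=-1,\\0&\text{otherwise.}\end{cases}$$
The remaining assertions about $W$ follow from Lemma~\ref{lemW}, and those about $M$ follow from Proposition~\ref{propM}.
\end{proof}

The smallest case gives parts~\eqref{mb} and~\eqref{mc} of the Main Theorem.

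\begin{cor}\label{corart}
In Theorem~\ref{thmself}, let $A=k$, and let $\varphi$ be the $1\times1$ zero matrix. Then $S$ and $R$ have lengths $12$ and $24$, and $\m_S^3=0=\m_R^3$. The module $M$ is self-orthogonal with $\Ann_R(M)\cong k$. The module $W$ satisfies $\Ext^{\geq1}_S(W,S)=0=\Ext^{\geq1}_S(W^*,S)$, and $\delta_W$ is neither injective nor surjective.
\end{cor}

\begin{proof}
Only the assertion about the maximal ideals needs proof. We have $\m_S^2=G_2\oplus N_1$, so $\m_S^3=0$. The proofs of Lemmas~\ref{lemT} and~\ref{lemN} show that the image of $\partial_1^U$ contains $G_2^{\oplus2}$ and $N_1^{\oplus2}$. Hence $\m_S^2W=0$, and $\m_R^3=\m_S^3\oplus\m_S^2W=0$.
\end{proof}

\begin{disc}
A self-orthogonal module can be very far from faithful. With $R$ and $M$ as in Corollary~\ref{corart}, form the $n$-fold tensor powers $R_n$ and $M_n$ over $k$. By the K\"unneth formula, $M_n$ is self-orthogonal over the local ring $R_n$. Its homothety map is the $n$th tensor power of that of $M$, so
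$$\frac{\len(R_n/\Ann_{R_n}(M_n))}{\len(R_n)}=\Bigl(\frac{23}{24}\Bigr)^n.$$

Assuming faithfulness does not repair the Question from the introduction. Take $A=k[\![z]\!]$ and $\varphi=[z]$ in Theorem~\ref{thmself}. Then $R$ is Cohen--Macaulay of dimension $1$, and $M$ is an indecomposable, faithful, self-orthogonal, maximal Cohen--Macaulay module. It is not semidualizing, since $\Hom_R(M,M)/R\cong k$.
\end{disc}

\begin{disc}\label{discAR}
The module $M$ of Corollary~\ref{corart} is not a counterexample to the Auslander--Reiten conjecture. That conjecture holds when $\m_R^3=0$ by~\cite{HSV}, so $\Ext^i_R(M,R)\neq0$ for some $i\geq1$.
\end{disc}

Over a discrete valuation ring, each homology module of $U$ and of $U^*$ can be controlled separately. This yields part~\eqref{md} of the Main Theorem, and the analogous statement for the definition of a semidualizing module.

\begin{thm}\label{thmindep}
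In Notation~\ref{notnA}, assume that $A$ is a discrete valuation ring.
\begin{enumerate}[\rm(a)]
\item For each finite set of the conditions listed in part~\eqref{md} of the Main Theorem, there are a local $A$-algebra $S$, free of finite rank over $A$, and an $S$-module $W$ for which exactly these conditions fail.
\item For each finite set $I$ of positive integers, there are a local $A$-algebra $R$ and an $R$-module $M$, both free of finite rank over $A$, such that $R\to\Hom_R(M,M)$ is bijective and
$$\{i\geq1\mid\Ext^i_R(M,M)\neq0\}=I.$$
\end{enumerate}
\end{thm}

\begin{proof}
Let $z$ generate $\m$. The element $(\alpha^m+z)-\alpha^n$ is a unit for $n\neq m$, and it equals $z$ for $n=m$. Given finite sets $I,J\subset\bbz$, set
$$u=\diag(\alpha^{j+1}+z)_{j\in J},\qquad v=\diag(\alpha^i+z)_{i\in I}.$$
All the maps $u-\alpha^n$ and $v-\alpha^n$ are injective. So Proposition~\ref{propU} gives
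\begin{equation}\label{eqpattern}
\HH_j(U)\cong\begin{cases}k&\text{if }j\in J,\\0&\text{otherwise,}\end{cases}
\qquad
\HH^i(U^*)\cong\begin{cases}k&\text{if }i\in I,\\0&\text{otherwise.}\end{cases}
\end{equation}

(a) Let $I$ consist of the integers $i\geq1$ for which the condition $\Ext^i_S(W,S)=0$ is selected. Define $J$ as follows: it contains $0$ if injectivity is selected, it contains $-1$ if surjectivity is selected, and it contains $-1-i$ if the condition $\Ext^i_S(W^*,S)=0$ is selected. The elements of $I$ are positive and those of $J$ are not. Thus~\eqref{eqpattern} shows that Lemma~\ref{lemW} applies, and that $W=\Coker(\partial_1^U)$ has the required properties.

(b) Use the matrix $u$ attached to $J=\{-1-i\mid i\in I\}$, and take $N'(v)=0$. Then $U^*$ is $A$-contractible, the map $u-\alpha$ is bijective, and $\HH_j(U)\neq0$ exactly when $j\in J$. Now apply Propositions~\ref{propU} and~\ref{propM}.
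\end{proof}

The ring $S$ of Corollary~\ref{corart} is graded, with $N_0$ in degree $1$ and $N_1$ in degree $2$, and $W$ is a graded module. In this setting the example is best possible: Ext-vanishing for one more dual does force reflexivity.

\begin{prop}
Let $S$ be a finite dimensional, non-negatively graded algebra over a field $k=S_0$, and let $W$ be a graded $S$-module. If $\Ext^{\geq1}_S(X,S)=0$ for each $X\in\{W,W^*,W^{**}\}$, then $W$ is reflexive.
\end{prop}

\begin{proof}
We use the standard Hilbert series argument. Let $X$ be a graded module with $\Ext^{\geq1}_S(X,S)=0$, and let $P(t)\in\bbz(\!(t)\!)$ be the alternating sum of its graded Betti numbers. The minimal resolution of $X$ and its dual give the equalities of Hilbert series
$$H_X(t)=H_S(t)P(t),\qquad H_{X^*}(t)=H_S(t)P(t^{-1}).$$
Hence $H_{X^*}(t)H_S(t^{-1})=H_S(t)H_X(t^{-1})$. Evaluating these Laurent polynomials at $t=1$ gives $\len(X^*)=\len(X)$.

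It follows that $\len(W^{***})=\len(W^*)$, so the split surjection $(\delta_W)^*\colon W^{***}\to W^*$ is bijective. Let $Y$ be the mapping cone of $\delta_W$. The hypotheses on $W$ and $W^{**}$ now give $\Ext^i_S(Y,S)=0$ for all $i\in\bbz$. If $Y$ had homology, with lowest non-zero module $\HH_j(Y)$, then we would have $\Ext^j_S(Y,S)\cong\HH_j(Y)^*$. This is non-zero because $S$ is artinian local. So $Y$ is exact.
\end{proof}

Our last example shows that a semidualizing module over a localization need not remain self-orthogonal on any neighborhood, even over an affine algebra.

\begin{ex}
Let $k$ be a field with an element $\alpha$ of infinite multiplicative order. Set $A=k[z,z^{-1}]$, and let $u$ be multiplication by $z$ on $A$. Set $S=G\ltimes N(u)$, and define $W$, $R$, and $M$ by the formulas in Theorem~\ref{thmself}. Then $R$ is a finitely generated $k$-algebra with the same spectrum as $A$, and the construction commutes with localization over $A$.

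Let $\p$ be a prime of $A$ that contains no element $z-\alpha^n$ with $n\geq1$. Then Propositions~\ref{propU} and~\ref{propM} apply over $A_\p$. For $\p=0$, the complex $U_\p$ is exact, so $M_\p$ is semidualizing. For $\p=(z-\alpha^{-i})$ with $i\geq1$, we get
$$\Ext^i_{R_\p}(M_\p,M_\p)\cong\HH_{-1-i}(U_\p)\cong k.$$
Every non-empty open subset of $\operatorname{Spec}(A)$ contains such a prime. Thus neither the locus where $M$ is semidualizing nor the locus where it is self-orthogonal is open, or even constructible.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AB} M.~Auslander and M.~Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc. \textbf{94} (1969).

\bibitem{ADS} M.~Auslander, S.~Ding, and \O.~Solberg, \emph{Liftings and weak liftings of modules}, J. Algebra \textbf{156} (1993), 273--317.

\bibitem{AR} M.~Auslander and I.~Reiten, \emph{On a generalized version of the Nakayama conjecture}, Proc. Amer. Math. Soc. \textbf{52} (1975), 69--74.

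\bibitem{AM} L.~L. Avramov and A.~Martsinkovsky, \emph{Absolute, relative, and Tate cohomology of modules of finite Gorenstein dimension}, Proc. London Math. Soc. (3) \textbf{85} (2002), 393--440.

\bibitem{BM} B.~B\"ohmler and R.~Marczinzik, \emph{Tor and Ext vanishing results for commutative Artinian rings}, preprint (2026), arXiv:2608.09701.

\bibitem{E} H.~Enomoto, \emph{Maximal self-orthogonal modules and a new generalization of tilting modules}, preprint (2023), arXiv:2301.13498.

\bibitem{GP} V.~N. Gasharov and I.~V. Peeva, \emph{Boundedness versus periodicity over commutative local rings}, Trans. Amer. Math. Soc. \textbf{320} (1990), 569--580.

\bibitem{HSV} C.~Huneke, L.~M. \c{S}ega, and A.~N. Vraciu, \emph{Vanishing of Ext and Tor over some Cohen--Macaulay local rings}, Illinois J. Math. \textbf{48} (2004), 295--317.

\bibitem{JS1} D.~A. Jorgensen and L.~M. \c{S}ega, \emph{Nonvanishing cohomology and classes of Gorenstein rings}, Adv. Math. \textbf{188} (2004), 470--490.

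\bibitem{JS2} D.~A. Jorgensen and L.~M. \c{S}ega, \emph{Independence of the total reflexivity conditions for modules}, Algebr. Represent. Theory \textbf{9} (2006), 217--226.

\bibitem{NS} S.~Nasseh and S.~Sather-Wagstaff, \emph{Liftings and quasi-liftings of DG modules}, J. Algebra \textbf{373} (2013), 162--182.

\bibitem{O} OpenAI, \emph{An explicit counterexample to the Auslander--Reiten conjecture}, preprint (2026), github.com/openai/math.

\bibitem{RZ} C.~M. Ringel and P.~Zhang, \emph{Gorenstein-projective and semi-Gorenstein-projective modules}, Algebra Number Theory \textbf{14} (2020), 1--36.

\end{thebibliography}

\end{document}
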